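\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Hor}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\opp}{\operatorname{i}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
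\newcommand{\BR}{\mathrm{BR}}

\begin{document}

\title[Conformal measure rigidity via approximate transitivity]{Conformal measure rigidity via\\ strong approximate transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of D.~M.~Kim on conformal measures of divergence type in higher rank: conformal measure rigidity, and ergodicity of horospherical foliations. The proof applies to all Zariski dense transverse subgroups and to measurable boundary maps.

We first show, directly from the divergence of the Poincar\'e series, that every set of positive measure has translates of almost full measure. We then show that for any countable Zariski dense subgroup, this property alone makes the horospherical foliation ergodic. Rigidity follows by applying this to a self-joining. The only results we quote, beyond the structure theory of semisimple groups, are Benoist's theorems on loxodromic elements.
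\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mostow's proof of his rigidity theorem \cite{Mostow} recovers a representation from its boundary map. Sullivan \cite{Sullivan} and Tukia \cite{Tukia89} found a measure-theoretic form of this principle for Kleinian groups of divergence type: a boundary map which respects the classes of conformal measures comes from a M\"obius transformation. Yue \cite{Yue} treated the other rank one spaces, Kim-Oh \cite{KO} allowed the target to have higher rank, and Kim \cite{Kim} allowed both groups to have higher rank. The purpose of this paper is to give a short and self-contained proof of Kim's theorem.

Let $G$ be a connected semisimple real algebraic group, by which we mean the identity component of the group of real points. We follow the notation of \cite{Kim}. Thus $P=MAN$ is a minimal parabolic subgroup, $\fa=\Lie A$, and $G=KA^+K$ is a Cartan decomposition, with $A^+=\exp\fa^+$ and Cartan projection $\mu:G\to\fa^+$. We write $\Pi$ for the set of simple roots, $w_0\in K$ for a representative of the longest Weyl element, and $\opp$ for the opposition involution. A non-empty subset $\theta\subset\Pi$ determines a standard parabolic subgroup $P_\theta$ (with $P_\Pi=P$), and
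$$\F_\theta=G/P_\theta,\qquad \fa_\theta=\bigcap_{\alpha\in\Pi-\theta}\ker\alpha,\qquad \mu_\theta=p_\theta\circ\mu,$$
where $p_\theta:\fa\to\fa_\theta$ is the orthogonal projection for the Killing form.

\subsection*{Conformal measures}
The Iwasawa cocycle $\sigma:G\times\F_\theta\to\fa_\theta$ is given by $\sigma(g,kP_\theta)=p_\theta(u)$, where $k\in K$ and $gk\in K(\exp u)N$. It is well defined and continuous, and $\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi)$ \cite[Lemma 6.1]{Quint}. Given $\Ga<G$ and $\psi\in\fa_\theta^*$, a Borel probability measure $\nu$ on $\F_\theta$ is \emph{$(\Ga,\psi)$-conformal} if
\begin{equation}\label{eq.conf}
\nu(\ga E)=\int_E e^{-\psi(\sigma(\ga,\xi))}\,d\nu(\xi)
\end{equation}
for all $\ga\in\Ga$ and all Borel sets $E$. This is the definition of \cite{Kim}, since the Busemann map used there satisfies $\beta^\theta_\xi(o,go)=-\sigma(g^{-1},\xi)$. We say \emph{$\Ga$-conformal} when $\psi$ is not specified. The measure $\nu$ is of \emph{divergence type} if
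\begin{itemize}
\item $\psi$ is proper: $\{\ga\in\Ga:\psi(\mu_\theta(\ga))\le t\}$ is finite for every $t\in\R$; and
\item $\sum_{\ga\in\Ga}e^{-\psi(\mu_\theta(\ga))}=\infty$.
\end{itemize}
These two conditions force $\psi\ne0$.

\subsection*{Transverse subgroups}
A sequence $g_n\in k_nA^+K$, with $k_n\in K$, \emph{converges} to $x\in\F_\theta$ if $\alpha(\mu(g_n))\to\infty$ for all $\alpha\in\theta$ and $k_nP_\theta\to x$. This does not depend on the choice of $k_n$. The limits of sequences in $\Ga$ form the \emph{limit set} $\La^\theta\subset\F_\theta$. Put
$$\Theta=\theta\cup\opp(\theta).$$
Two points $x,y\in\F_\Theta$ are \emph{in general position} if $(x,y)=(hP_\Theta,hw_0P_\Theta)$ for some $h\in G$.

\begin{definition}
A discrete subgroup $\Ga<G$ is \emph{$\theta$-transverse} if $\alpha(\mu(\ga))\to\infty$ as $\ga\to\infty$ in $\Ga$ for every $\alpha\in\theta$, and distinct points of $\La^\Theta$ are always in general position.
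\end{definition}

The \emph{hypertransverse} subgroups of \cite{Kim} are the transverse subgroups which, in addition, act properly on a proper geodesic Gromov hyperbolic space with limit set equivariantly homeomorphic to $\La^\theta$. We will not need such an action.

\subsection*{Rigidity theorems}
For $i=1,2$, let $G_i$ be a connected simple real algebraic group, and let $\theta_i$ be a non-empty set of its simple roots. Simple groups are understood to have trivial center; see Remark \ref{rmk.center} for groups with center.

\begin{theorem}[Conformal measure rigidity]\label{thm.main}
Let $\Ga<G_1$ be a Zariski dense $\theta_1$-transverse subgroup, and let $\nu$ be a $\Ga$-conformal measure on $\F_{\theta_1}$ of divergence type. Let $\rho:\Ga\to G_2$ be a homomorphism with Zariski dense image. Let $f:Y\to\F_{\theta_2}$ be a $\rho$-equivariant injective Borel map, defined on a $\Ga$-invariant Borel set $Y$ with $\nu(Y)=1$. If some $\rho(\Ga)$-conformal measure is not singular to $f_*\nu$, then $\rho$ extends to a Lie group isomorphism $G_1\to G_2$.
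\end{theorem}

We have $\nu(\La^{\theta_1})=1$ by Proposition \ref{prop.conical}, so we may take $Y=\La^{\theta_1}$. Hence Theorem \ref{thm.main} contains \cite[Theorem 1.4]{Kim}. There $\Ga$ is hypertransverse, $\rho$ is faithful and $\theta_2$-regular, $f$ is one of a pair of continuous embeddings, and absolute continuity is assumed. These additional hypotheses were first removed by Kim-Zimmer \cite{KZ}, who also treat coarsely conformal measures. Our contribution is the proof.

The same argument recovers \cite[Theorem 1.6]{Kim} in the following form (see also \cite{BCZZ,KZ}).

\begin{theorem}[Singularity]\label{thm.sing}
Let $\Ga<G$ be a Zariski dense $\theta$-transverse subgroup. A $(\Ga,\psi)$-conformal measure on $\F_\theta$ of divergence type is singular to every $(\Ga,\psi')$-conformal measure with $\psi'\ne\psi$.
\end{theorem}

\subsection*{Ergodicity of horospherical foliations}
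The group $G$ acts on the horospherical foliation $\Hor_\theta=\F_\theta\times\fa_\theta$ by
$$g\cdot(\xi,u)=(g\xi,\,u+\sigma(g,\xi)).$$
A $(\Ga,\psi)$-conformal measure $\nu$ gives rise to the $\Ga$-invariant Burger-Roblin measure $dm_\nu^{\BR}=e^{\psi(u)}d\nu(\xi)\,du$.

\begin{theorem}\label{thm.erg}
Let $\Ga<G$ be a Zariski dense $\theta$-transverse subgroup, and let $\nu$ be a $\Ga$-conformal measure on $\F_\theta$ of divergence type. Then $\Ga$ acts ergodically on $(\Hor_\theta,m_\nu^{\BR})$.
\end{theorem}

For hypertransverse subgroups this is the second main theorem of Kim \cite[Theorem 1.11]{Kim}, which extends work of Roblin \cite{Roblin} in rank one and of Lee-Oh \cite{LO} on Borel Anosov subgroups. For the same class, Choi-Kim \cite{CK} have since classified the invariant ergodic Radon measures over the conical limit set. We do not revisit the ergodic decompositions on $\Ga\backslash G$ which are also described in \cite{Kim}.

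\subsection*{On the proofs}
Everything passes through the following notion, due to Jaworski \cite{Jaworski}.

\begin{definition}
Let a countable group $\Delta$ act on a Borel space. A quasi-invariant probability measure $m$ is \emph{strongly approximately transitive} (SAT) for $\Delta$ if
$$\sup_{\ga\in\Delta}m(\ga^{-1}B)=1\quad\text{for every Borel set $B$ with $m(B)>0$.}$$
\end{definition}

A SAT measure is clearly ergodic. We prove two independent statements.
\begin{enumerate}
\item Conformal measures of divergence type of Zariski dense transverse subgroups are SAT (Theorem \ref{thm.sat}).
\item If $m$ is a SAT measure on $\F_\theta$ for any countable Zariski dense $\Delta<G$, then $\Delta$ is ergodic on $(\Hor_\theta,m\otimes\Leb)$ (Theorem \ref{thm.saterg}).
\end{enumerate}
Together they give Theorem \ref{thm.erg}. The SAT property passes to equivariant images, so (2) also applies to the self-joining $(\id\times\rho)(\Ga)$ and the measure $(\id\times f)_*\nu$, provided that the self-joining is Zariski dense. But under the hypothesis of Theorem \ref{thm.main}, a Radon-Nikodym derivative produces a non-constant invariant function. So the self-joining is not Zariski dense, which means that $\rho$ extends.

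The proof in \cite{Kim} uses the ergodicity of a flow to show that Myrberg limit points have full measure. It then uses visual metrics on a Gromov hyperbolic space and a maximal inequality to find, among the balls centered at the fixed points of conjugates of a loxodromic element, one that is almost filled by a given set. The proof in \cite{KZ} goes through a general rigidity theorem for Patterson-Sullivan systems, which compares shadows in the source with shadows in the target. The simplification here comes from (2). Once $m(\ga_n^{-1}B)\to1$, we need no information about where $\ga_n$ goes. Along a subsequence, \emph{any} sequence in $G$ has convergent distortion on a Zariski open subset of $\F_\theta$, and the loxodromic element can be moved into that set afterwards. As a result we use no flow, Myrberg points, hyperbolic space or differentiation theorem, and no shadows for $\rho(\Ga)$.

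Several of the ideas are borrowed. Kaimanovich \cite{Kaimanovich} used the SAT property to prove ergodicity of horospherical foliations for $\mathrm{CAT}(-1)$ spaces, and (2) is a higher rank version of his approach. Realizing Jordan projections as essential values in the sense of Schmidt \cite{Schmidt} is also the strategy of \cite{Roblin,LO,Kim}. The passage to the self-joining is due to Kim-Oh \cite{KO}. In (1), the shadows are a variant of those of Quint \cite{Quint}. Their nesting property and its use in Vitali coverings are familiar from \cite{BCZZ,KZ}. The full measure of the conical set is due to Canary-Zhang-Zimmer \cite{CZZ} and Kim-Oh-Wang \cite{KOW}; we reprove it by a short counting argument, in the spirit of Tukia's elementary proof in rank one \cite{Tukia94}.

\subsection*{Organization}
Section \ref{sec.pre} states the results we quote and proves a compactness lemma. Statements (1) and (2) are proved in Sections \ref{sec.sat} and \ref{sec.erg}. The rigidity theorems are deduced in Section \ref{sec.rigid}.

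\section{Preliminaries}\label{sec.pre}

\subsection*{Loxodromic elements}
An element $g\in G$ is loxodromic if $g\in h(\exp u)Mh^{-1}$ for some $h\in G$ and some $u$ in the interior of $\fa^+$. We then put $\la_\theta(g)=p_\theta(u)$ and $y_g=hP_\theta$. The point $y_g$ is fixed by $g$, and the cocycle relation gives
\begin{equation}\label{eq.period}
\sigma(g,y_g)=\la_\theta(g).
\end{equation}

\begin{theorem}[Benoist \cite{Benoist97,Benoist00}]\label{thm.benoist}
Let $\Delta<G$ be Zariski dense, and let $g$ range over the loxodromic elements of $\Delta$.
\begin{enumerate}
\item Every non-empty closed $\Delta$-invariant subset of $\F_\theta$ contains all the points $y_g$.
\item The vectors $\la_\theta(g)$ generate a dense subgroup of $\fa_\theta$.
\end{enumerate}
\end{theorem}

\subsection*{Linear representations}
We use the representations of Tits (\cite{Tits}; see \cite[Sections 6.8--6.9]{BQ} and \cite[Section 3]{GGKW}). For each $\alpha\in\theta$ there is an irreducible algebraic representation of $G$ on a Euclidean space $V_\alpha$, with $K$ acting by isometries and $A$ by self-adjoint maps, such that the following hold.
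\begin{itemize}
\item The highest weights $\chi_\alpha$, $\alpha\in\theta$, satisfy $\chi_\alpha\circ p_\theta=\chi_\alpha$ and form a basis of $\fa_\theta^*$.
\item Each highest weight space $V_\alpha^+$ is a line, and the common stabilizer of these lines is $P_\theta$.
\item The hyperplane $V_\alpha^-=(V_\alpha^+)^\perp$ is preserved by $w_0P_{\opp(\theta)}w_0^{-1}$. For $u\in\fa^+$, the norm of $\exp u$ on $V_\alpha^-$ is at most $e^{\chi_\alpha(u)-\alpha(u)}$.
\end{itemize}
For $\xi=hP_\theta$ put $L_\alpha(\xi)=hV_\alpha^+$. The maps $L_\alpha$ together embed $\F_\theta$ in $\prod_{\alpha\in\theta}\mathbb P(V_\alpha)$. If $\|g\|_\alpha$ is the operator norm on $V_\alpha$ and $v\in L_\alpha(\xi)$ is a unit vector, then
\begin{equation}\label{eq.norm}
\chi_\alpha(\mu_\theta(g))=\log\|g\|_\alpha\quad\text{and}\quad\chi_\alpha(\sigma(g,\xi))=\log\|gv\|.
\end{equation}

We use the $\chi_\alpha$ as coordinates on $\fa_\theta$ and set $\|u\|=\max_{\alpha\in\theta}|\chi_\alpha(u)|$. Define
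$$b(g,\xi)=\mu_\theta(g)-\sigma(g,\xi)\quad\text{and}\quad d(g,h)=\mu_\theta(g)+\mu_\theta(h)-\mu_\theta(gh).$$
The cocycle relation becomes
\begin{equation}\label{eq.bd}
b(g,h\xi)+b(h,\xi)=b(gh,\xi)+d(g,h).
\end{equation}
By \eqref{eq.norm}, \emph{all four terms have non-negative coordinates}. Hence the norm of each term is at most the sum of the norms of the two terms on the other side.

\subsection*{Limits of sequences in $G$}
Let $\pi:\F_\Theta\to\F_\theta$ be the projection. For $y=hw_0P_\Theta\in\F_\Theta$, the hyperplanes $hV_\alpha^-$ depend only on $y$, and we set
$$U_y=\{\xi\in\F_\theta:L_\alpha(\xi)\not\subset hV_\alpha^-\text{ for all }\alpha\in\theta\}.$$
Since $V_\alpha^+\not\subset V_\alpha^-$, we have
\begin{equation}\label{eq.gp}
\pi(x)\in U_y\quad\text{whenever $x,y\in\F_\Theta$ are in general position.}
\end{equation}

\begin{lemma}\label{lem.limit}
Every sequence in $G$ has a subsequence $g_n$ for which there is an open set $U\subset\F_\theta$ with the following properties.
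\begin{enumerate}
\item The functions $b(g_n,\cdot)$ converge locally uniformly on $U$. If $\xi_n\to\xi\notin U$, then $\|b(g_n,\xi_n)\|\to\infty$.
\item The set $U$ meets every orbit of every Zariski dense subgroup of $G$.
\item If $g_n\to x$ and $g_n^{-1}\to y$ in $\F_\Theta$, then $U=U_y$, and $g_n\xi_n\to\pi(x)$ whenever $\xi_n\to\xi\in U$.
\end{enumerate}
\end{lemma}

We call $U$ the \emph{good set} of $g_n$. It is unchanged on passing to further subsequences.

\begin{proof}
Write $g_n=k_na_n\ell_n\in KA^+K$. Choose the subsequence so that $k_n\to k$, $\ell_n\to\ell$, and $g_n/\|g_n\|_\alpha$ converges to some $T_\alpha\in\operatorname{End}(V_\alpha)$ for each $\alpha\in\theta$. Then $T_\alpha\ne0$. Put
$$U=\{\xi\in\F_\theta:L_\alpha(\xi)\not\subset\ker T_\alpha\text{ for all }\alpha\in\theta\}.$$
Item (1) follows from \eqref{eq.norm}.

Given $\xi$ and $\alpha$, the set $\{g\in G:gL_\alpha(\xi)\not\subset\ker T_\alpha\}$ is Zariski open, and it is non-empty because $V_\alpha$ is irreducible. As $G$ is connected, the intersection of these sets over $\alpha\in\theta$ is again non-empty and Zariski open. This gives (2).

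In (3) we have $x=kP_\Theta$ and $y=\ell^{-1}w_0P_\Theta$. Since $\alpha(\log a_n)\to\infty$, the maps $a_n/\|a_n\|_\alpha$ tend to the orthogonal projection onto $V_\alpha^+$. So $T_\alpha$ has kernel $\ell^{-1}V_\alpha^-$ and image $L_\alpha(\pi(x))$, and both claims follow.
\end{proof}

\section{Shadows and strong approximate transitivity}\label{sec.sat}

Throughout this section, $\Ga<G$ is a Zariski dense $\theta$-transverse subgroup and $\nu$ is a $(\Ga,\psi)$-conformal measure on $\F_\theta$ of divergence type. Our goal is the following.

\begin{theorem}\label{thm.sat}
The measure $\nu$ is SAT for $\Ga$.
\end{theorem}

We write $|\ga|=\psi(\mu_\theta(\ga))$, so that $|\ga|\to\infty$ as $\ga\to\infty$. Since $\mu(g^{-1})=\opp(\mu(g))$, we have $\alpha(\mu(\ga))\to\infty$ for all $\alpha\in\Theta$. Hence every sequence $\ga_n\to\infty$ in $\Ga$ has a subsequence along which both $\ga_n$ and $\ga_n^{-1}$ converge to points of $\La^\Theta$, so that Lemma \ref{lem.limit}(3) applies.

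\subsection*{Shadows}
For $R>0$ and $\ga\in\Ga$, define the open sets
$$D_R(\ga)=\{\xi\in\F_\theta:\|b(\ga,\xi)\|<R\}\quad\text{and}\quad O_R(\ga)=\ga D_R(\ga).$$
We call $O_R(\ga)$ a \emph{shadow}. By \eqref{eq.conf}, with $C_R=e^{\|\psi\|R}$, every Borel set $E\subset D_R(\ga)$ satisfies
\begin{equation}\label{eq.shadow}
C_R^{-1}e^{-|\ga|}\nu(E)\le\nu(\ga E)\le C_Re^{-|\ga|}\nu(E).
\end{equation}
If $\ga_n$ has good set $U$ and $R_n\to\infty$, then each point of $U$ lies in $D_{R_n}(\ga_n)$ for all large $n$. So by Fatou's lemma,
\begin{equation}\label{eq.fatou}
\liminf_{n\to\infty}\nu(D_{R_n}(\ga_n))\ge\nu(U).
\end{equation}
For fixed $R$, on the other hand, points $\xi_n\in D_R(\ga_n)$ can accumulate only in $U$. By Lemma \ref{lem.limit}(3), every sequence $\ga_n\to\infty$ therefore has a subsequence along which $O_R(\ga_n)$ shrinks to a point of $\pi(\La^\Theta)$. In particular, for a fixed metric on $\F_\theta$,
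\begin{equation}\label{eq.diam}
\diam O_R(\ga)\to0\quad\text{as }\ga\to\infty.
\end{equation}

\begin{lemma}[Nesting]\label{lem.nest}
For every $R>0$ there is $R'>0$ with the following property. If $\ga,\ga'\in\Ga$ satisfy $|\ga|\le|\ga'|$ and $O_R(\ga)\cap O_R(\ga')\ne\emptyset$, then
$$O_R(\ga')\subset O_{R'}(\ga)\quad\text{and}\quad\ga^{-1}O_R(\ga')\subset O_{R'}(\ga^{-1}\ga').$$
\end{lemma}

\begin{proof}
Write $\ga'=\ga h$. It suffices to bound $\|d(\ga,h)\|$ by a constant $C$ independent of the pair. Indeed, for $\xi\in D_R(\ga h)$, the identity \eqref{eq.bd} then gives $h\xi\in D_{R+C}(\ga)$ and $\xi\in D_{R+C}(h)$, and these are the two inclusions.

Suppose that there are such pairs $(\ga_n,\ga_nh_n)$ with $\|d(\ga_n,h_n)\|\to\infty$. By \eqref{eq.norm}, $\chi_\alpha(d(\ga,h))$ is bounded both by $\log(\|\ga\|_\alpha\|\ga^{-1}\|_\alpha)$ and by $\log(\|h\|_\alpha\|h^{-1}\|_\alpha)$. Hence $\ga_n\to\infty$ and $h_n\to\infty$. Pass to a subsequence so that the four sequences $\ga_n^{\pm1}$, $h_n^{\pm1}$ converge in $\F_\Theta$ and have good sets. Let
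$$x=\lim h_n\in\La^\Theta\quad\text{and}\quad y=\lim\ga_n^{-1}\in\La^\Theta.$$
The good set of $\ga_n$ is $U_y$, and that of $h_n^{-1}$ is $U_x$.

Suppose first that $x\ne y$. Then $\pi(x)\in U_y$ by transversality and \eqref{eq.gp}. Pick $\xi$ in the good set of $h_n$. Then $b(h_n,\xi)$ is bounded, and so is $b(\ga_n,h_n\xi)$, because $h_n\xi\to\pi(x)$. By \eqref{eq.bd}, $d(\ga_n,h_n)$ is bounded, a contradiction.

Suppose now that $x=y$. Since the shadows meet, there is $\xi_n\in D_R(\ga_n)$ with $h_n^{-1}\xi_n\in D_R(\ga_nh_n)$. The points $\xi_n$ accumulate only in $U_y=U_x$, so $b(h_n^{-1},\xi_n)$ is bounded. Applying $\psi$ to
$$\sigma(\ga_n,\xi_n)=\sigma(\ga_nh_n,h_n^{-1}\xi_n)+\sigma(h_n^{-1},\xi_n)$$
therefore gives $|\ga_n|=|\ga_nh_n|+|h_n^{-1}|+O(1)$. As $|h_n^{-1}|\to\infty$, this contradicts $|\ga_n|\le|\ga_nh_n|$.
\end{proof}

\subsection*{The conical set}
Let $\La_R$ be the set of points which lie in $O_R(\ga)$ for infinitely many $\ga\in\Ga$. These Borel sets increase with $R$, and we put $\La_{\mathsf c}=\bigcup_{R>0}\La_R$. By the discussion preceding \eqref{eq.diam},
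$$\La_{\mathsf c}\subset\pi(\La^\Theta)\subset\La^\theta.$$
For $g\in\Ga$, the identity \eqref{eq.bd} gives $gO_R(\ga)\subset O_{R+C}(g\ga)$ with $C=\max_\xi\|b(g,\xi)\|$. Hence $\La_{\mathsf c}$ is $\Ga$-invariant.

\begin{proposition}\label{prop.conical}
We have $\nu(\La_{\mathsf c})=1$. Moreover, $\nu(U_y)=1$ for every $y\in\La^\Theta$.
\end{proposition}

\begin{proof}
Suppose that $\nu(\La_{\mathsf c})<1$. The normalized restriction of $\nu$ to the complement of $\La_{\mathsf c}$ is again $(\Ga,\psi)$-conformal, so we may assume that $\nu(\La_{\mathsf c})=0$.

By Lemma \ref{lem.limit}(2), every good set meets the $\Ga$-invariant set $\supp\nu$, and so has positive measure. By \eqref{eq.fatou}, there are then no sequences $\ga_n\in\Ga$ and $R_n\to\infty$ with $\nu(D_{R_n}(\ga_n))\to0$. In other words, there are $R,c>0$ such that
$$\nu(D_R(\ga))\ge2c\quad\text{for all }\ga\in\Ga.$$
Let $R'$ be given by Lemma \ref{lem.nest}. Since $\nu(\La_{R'})=0$, there is a finite set $S\subset\Ga$ such that
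$$E=\F_\theta-\bigcup_{h\in\Ga-S}O_{R'}(h)$$
has measure at least $1-c$. Put $E_\ga=\ga E\cap O_R(\ga)$. Since $\nu(E\cap D_R(\ga))\ge c$, we get $\nu(E_\ga)\ge cC_R^{-1}e^{-|\ga|}$ from \eqref{eq.shadow}.

No point $\xi$ lies in $E_\ga$ for more than $\#S$ elements $\ga$. To see this, choose among these elements one, $\ga$, with $|\ga|$ minimal. If $\xi\in E_{\ga'}$, then Lemma \ref{lem.nest} gives $\ga^{-1}\xi\in E\cap O_{R'}(\ga^{-1}\ga')$, and hence $\ga'\in\ga S$. It follows that
$$cC_R^{-1}\sum_{\ga\in\Ga}e^{-|\ga|}\le\sum_{\ga\in\Ga}\nu(E_\ga)\le\#S,$$
contrary to divergence. This proves the first claim.

By \eqref{eq.shadow}, each point of $\La_{\mathsf c}$ lies in shadows of arbitrarily small measure, so $\nu$ has no atoms. By transversality and \eqref{eq.gp}, $U_y$ contains $\La_{\mathsf c}-\{\pi(y)\}$. This proves the second claim.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.sat}}
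Let $B$ be a Borel set with $\nu(B)>0$. By Proposition \ref{prop.conical}, $\nu(B\cap\La_R)>0$ for all large $R$. We claim that for each such $R$,
\begin{equation}\label{eq.claim}
\inf_{\ga\in\Ga}\nu(D_R(\ga)-\ga^{-1}B)=0.
\end{equation}
Suppose not, and let $R'$ be given by Lemma \ref{lem.nest}. By \eqref{eq.shadow}, there is then $C>0$ such that
$$\nu(O_{R'}(\ga))\le C_{R'}e^{-|\ga|}\le C\,\nu(O_R(\ga)-B)\quad\text{for all }\ga\in\Ga.$$
Let $W$ be any open set containing $B$. By \eqref{eq.diam}, the shadows $O_R(\ga)$ contained in $W$ cover $B\cap\La_R$. List them in order of non-decreasing $|\ga|$, which is possible by properness, and keep a shadow if it is disjoint from all those kept before it. This gives disjoint shadows $O_R(\ga_j)\subset W$ such that every non-empty listed $O_R(\ga)$ meets some $O_R(\ga_j)$ with $|\ga_j|\le|\ga|$. By Lemma \ref{lem.nest}, the sets $O_{R'}(\ga_j)$ cover $B\cap\La_R$. Therefore
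$$0<\nu(B\cap\La_R)\le\sum_j\nu(O_{R'}(\ga_j))\le C\sum_j\nu(O_R(\ga_j)-B)\le C\,\nu(W-B).$$
By outer regularity the right side can be made arbitrarily small. This contradiction proves \eqref{eq.claim}.

Now choose $R_n\to\infty$ and $\ga_n\in\Ga$ with $\nu(D_{R_n}(\ga_n)-\ga_n^{-1}B)\to0$. After passing to a subsequence, either $\ga_n$ is constant and has good set $\F_\theta$, or it has good set $U_y$ for some $y\in\La^\Theta$. In both cases $\nu(D_{R_n}(\ga_n))\to1$, by \eqref{eq.fatou} and Proposition \ref{prop.conical}. Hence $\nu(\ga_n^{-1}B)\to1$.
\qed

\section{Ergodicity of horospherical foliations}\label{sec.erg}

In this section, $\Delta<G$ is any countable Zariski dense subgroup, and $m$ is a probability measure on $\F_\theta$ which is SAT for $\Delta$. We assume neither that $\Delta$ is transverse nor that $m$ is conformal.

\begin{theorem}\label{thm.saterg}
The action of $\Delta$ on $(\Hor_\theta,m\otimes\Leb)$ is ergodic.
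\end{theorem}

The main point is that Jordan projections are essential values of $\sigma$.

\begin{proposition}\label{prop.ess}
Let $g\in\Delta$ be loxodromic, let $\varepsilon>0$, and let $B\subset\F_\theta$ be a Borel set with $m(B)>0$. Then there are $\xi\in B$ and $\ga\in\Delta$ such that
$$\ga\xi\in B\quad\text{and}\quad\|\sigma(\ga,\xi)-\la_\theta(g)\|<\varepsilon.$$
\end{proposition}

\begin{proof}
Choose $\ga_n\in\Delta$ with $m(\ga_n^{-1}B)\to1$, and pass to a subsequence having a good set $U$. By Lemma \ref{lem.limit}(2), the orbit $\Delta y_g$ meets $U$. Conjugating $g$ in $\Delta$ does not change $\la_\theta(g)$, so we may assume that $y_g\in U$. The cocycle relation gives
\begin{align*}
\sigma(\ga_ng\ga_n^{-1},\ga_n\zeta)&=\sigma(\ga_ng,\zeta)-\sigma(\ga_n,\zeta)\\
&=\sigma(g,\zeta)+b(\ga_n,\zeta)-b(\ga_n,g\zeta).
\end{align*}
Since $gy_g=y_g\in U$, the last expression converges, uniformly for $\zeta$ near $y_g$, to a continuous function of $\zeta$. By \eqref{eq.period}, its value at $y_g$ is $\la_\theta(g)$. So $y_g$ has an open neighborhood $W$ such that, for all large $n$,
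$$\|\sigma(\ga_ng\ga_n^{-1},\ga_n\zeta)-\la_\theta(g)\|<\varepsilon\quad\text{for all }\zeta\in W.$$
We have $m(W)>0$, by Theorem \ref{thm.benoist}(1) applied to $\supp m$. Since $g_*m\ll m$, we also have $m(g^{-1}\ga_n^{-1}B)\to1$. Hence for large $n$ there is a point
$$\zeta\in W\cap\ga_n^{-1}B\cap g^{-1}\ga_n^{-1}B.$$
Take $\xi=\ga_n\zeta$ and $\ga=\ga_ng\ga_n^{-1}$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.saterg}}
What remains is the standard ergodicity criterion of \cite{Schmidt}, whose proof we include. Let $F:\Hor_\theta\to\R$ be a bounded $\Delta$-invariant Borel function. We must show that $F$ is constant almost everywhere. The action commutes with translations of $\fa_\theta$. So convolving $F$ in the variable $u$ with a smooth compactly supported approximate identity gives invariant functions, which converge to $F$ in $L^1_{\mathrm{loc}}$. We may therefore assume that all the functions $F(\xi,\cdot)$ are $L$-Lipschitz for some $L>0$.

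Let $g\in\Delta$ be loxodromic, $u\in\fa_\theta$, and $s<t$. Suppose that
$$B=\{\xi:F(\xi,u)<s\text{ and }F(\xi,u+\la_\theta(g))>t\}$$
has positive measure. Proposition \ref{prop.ess} with $\varepsilon=(t-s)/L$ gives $\xi$ and $\ga$ with
$$s>F(\xi,u)=F(\ga\xi,u+\sigma(\ga,\xi))\ge F(\ga\xi,u+\la_\theta(g))-L\varepsilon>s,$$
which is absurd. Letting $s,t$ range over the rationals, and arguing likewise with $-F$, we get $F(\xi,u+\la_\theta(g))=F(\xi,u)$ for almost every $\xi$.

Now let $g$ range over the loxodromic elements of $\Delta$, and $u$ over a countable dense set. For almost every $\xi$, the continuous function $F(\xi,\cdot)$ has all the $\la_\theta(g)$ as periods, so it is constant by Theorem \ref{thm.benoist}(2). Thus $F$ agrees almost everywhere with an invariant function of $\xi$ alone. This function is constant almost everywhere, because SAT measures are ergodic.
\qed

\subsection*{Proof of Theorem \ref{thm.erg}}
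The measures $m_\nu^{\BR}$ and $\nu\otimes\Leb$ are equivalent, so this follows from Theorems \ref{thm.sat} and \ref{thm.saterg}.
\qed

\section{Self-joinings and rigidity}\label{sec.rigid}

Let $\Ga$, $\nu$, $\rho$ and $f:Y\to\F_{\theta_2}$ be as in Theorem \ref{thm.main}, with $\nu$ a $(\Ga,\psi)$-conformal measure. Let $\nu'$ be a $(\rho(\Ga),\psi')$-conformal measure which is not singular to $f_*\nu$. We write $\sigma_i$ for the Iwasawa cocycle of $G_i$. The following lemma does not use the simplicity of $G_1$ or $G_2$.

\begin{lemma}\label{lem.density}
There is a Borel function $q:Y\to[0,\infty)$, not $\nu$-almost everywhere zero, such that for all $\ga\in\Ga$ and $\nu$-almost every $\xi$,
$$q(\ga\xi)\,e^{-\psi(\sigma_1(\ga,\xi))}=q(\xi)\,e^{-\psi'(\sigma_2(\rho(\ga),f(\xi)))}.$$
\end{lemma}

\begin{proof}
Let $\nu'_a\ne0$ be the absolutely continuous part of $\nu'$ with respect to $f_*\nu$. Since $f_*\nu$ is quasi-invariant under the countable group $\rho(\Ga)$, the singular part is carried by a $\rho(\Ga)$-invariant $f_*\nu$-null set. So $\nu'_a$ is the restriction of $\nu'$ to an invariant set, and it still satisfies \eqref{eq.conf} for $(\rho(\Ga),\psi')$.

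Put $q=\frac{d\nu'_a}{df_*\nu}\circ f$. As $f$ is an injective Borel map, for every Borel set $E\subset Y$ the set $f(E)$ is Borel and $\nu'_a(f(E))=\int_Eq\,d\nu$. The equality $\nu'_a(f(\ga E))=\nu'_a(\rho(\ga)f(E))$ now reads
$$\int_Eq(\ga\xi)\,e^{-\psi(\sigma_1(\ga,\xi))}\,d\nu(\xi)=\int_Eq(\xi)\,e^{-\psi'(\sigma_2(\rho(\ga),f(\xi)))}\,d\nu(\xi).$$
Since $E$ is arbitrary, the lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.main}}
Let $G=G_1\times G_2$ and $\theta=\theta_1\sqcup\theta_2$. Then $\F_\theta=\F_{\theta_1}\times\F_{\theta_2}$, $\fa_\theta=\fa_{\theta_1}\oplus\fa_{\theta_2}$ and $\sigma=(\sigma_1,\sigma_2)$. Following \cite{KO}, consider
$$\Ga_\rho=\{(\ga,\rho(\ga)):\ga\in\Ga\}<G\quad\text{and}\quad\nu_\rho=(\id\times f)_*\nu.$$
By Theorem \ref{thm.sat} and the equivariance of $\xi\mapsto(\xi,f(\xi))$, the measure $\nu_\rho$ is SAT for $\Ga_\rho$. By Lemma \ref{lem.density}, the function
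$$\big((\xi,f(\xi)),(u_1,u_2)\big)\mapsto q(\xi)\,e^{\psi'(u_2)-\psi(u_1)}$$
on $(\Hor_\theta,\nu_\rho\otimes\Leb)$ is $\Ga_\rho$-invariant almost everywhere. It is not essentially constant, because $\psi\ne0$ and $q$ is positive on a set of positive measure. By Theorem \ref{thm.saterg}, $\Ga_\rho$ is not Zariski dense in $G$.

We conclude by Goursat's argument, as in \cite{DK}. Let $\fg_i=\Lie G_i$, and let $\fh\subsetneq\fg_1\oplus\fg_2$ be the Lie algebra of the Zariski closure of $\Ga_\rho$. It projects onto both factors, since $\Ga$ and $\rho(\Ga)$ are Zariski dense. Hence $\fh\cap\fg_i$ is an ideal of $\fg_i$. This ideal is proper, for otherwise $\fh=\fg_1\oplus\fg_2$, and so it is zero. Thus $\fh$ is the graph of an isomorphism $\phi:\fg_1\to\fg_2$. As $\Ga_\rho$ normalizes $\fh$,
\begin{equation}\label{eq.adjoint}
\Ad(\rho(\ga))=\phi\circ\Ad(\ga)\circ\phi^{-1}\quad\text{for all }\ga\in\Ga.
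\end{equation}
Conjugation by $\phi$ is therefore a Lie group isomorphism from $G_1\simeq\Ad(G_1)$ to $G_2\simeq\Ad(G_2)$ which extends $\rho$.
\qed

\begin{remark}\label{rmk.center}
The triviality of the centers was used only in the last sentence. For groups with center, the proof gives \eqref{eq.adjoint}, that is, $\rho$ extends after passing to the adjoint groups. One cannot ask for an extension $G_1\to G_2$ in that generality. For example, multiply the inclusion of a Schottky subgroup of $\mathrm{SL}_2(\R)$ by a non-trivial character with values in $\{\pm1\}$. This does not change the boundary action, but it changes some traces, whereas automorphisms of $\mathrm{SL}_2(\R)$ preserve traces.
\end{remark}

\subsection*{Proof of Theorem \ref{thm.sing}}
Let $\nu$ be $(\Ga,\psi)$-conformal of divergence type, and suppose that a $(\Ga,\psi')$-conformal measure is not singular to $\nu$. Apply Lemma \ref{lem.density} with $G_1=G_2=G$, with $\rho$ the inclusion and $f=\id$. It shows that $(\xi,u)\mapsto q(\xi)e^{(\psi'-\psi)(u)}$ is $\Ga$-invariant almost everywhere on $\Hor_\theta$. By Theorem \ref{thm.erg} this function is essentially constant. Since $q$ is not almost everywhere zero, $\psi'=\psi$.
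\qed

\end{document}
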